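\documentclass[a4paper,10pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\clN}{\mathcal{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\trdeg}{trdeg}

\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}

\begin{document}

\title[Fields Generated by Newton Polynomials]{The Field Generated by Weighted Newton
Polynomials in Every Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Newton polynomial, power sum, symmetric function, function field, prime
characteristic, finite classical group}
\subjclass[2020]{05E05, 12F20, 12F10, 14G17}

\begin{abstract}
Let $N_a=c_1x_1^a+\dots+c_nx_n^a$, where the weights $c_i$ are non-zero constants. We
determine the field generated by more than $n$ of the $N_a$, for arbitrary positive or
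negative exponents prime to the characteristic $p$, and for every $p$, including $2$ and $3$.
For coprime exponents it is the field of invariants of a finite group of monomial matrices,
unless the exponents are proportional to numbers of the form $1$ or $1+p^i$. In that case it is
the field of invariants of a finite linear group acting on roots of the variables.

For unit weights we compute the degree of the symmetric field over this field, also when some
exponents are divisible by $p$, and we list the cases where the degree is one. In
characteristic zero we obtain a conjecture of Mel\'anov\'a, Sturmfels and Winter on weighted
power sums. The proof uses neither the irreducibility of Schur polynomials nor the
classification of finite simple groups.
\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be a field of characteristic $p\geq 0$, let $F=k(x_1,\dots,x_n)$ be the field of
rational functions in $n\geq2$ variables, and let $S\subset F$ be the symmetric field. Given
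\emph{weights} $c_1,\dots,c_n\in k^*$ and a finite set $A$ of non-zero integers, put
\begin{equation*}
 N_a\ =\ c_1x_1^a+\dots+c_nx_n^a,\qquad \clN_A\ =\ k(N_a : a\in A).
\end{equation*}
For \emph{unit weights} $c_1=\dots=c_n=1$ the $N_a$ are the Newton (Laurent) polynomials, and
the question is when $\clN_A=S$.

In characteristic zero, Mead and Stein \cite{MS} conjectured that for $n=2$ any three coprime
positive exponents are enough. Dvornicich and Zannier proved this in \cite{DZ03}, and extended
it to $n+1$ exponents in $n$ variables in \cite{DZ09}. Mel\'anov\'a, Sturmfels and Winter
\cite[Conjecture 7]{MSW} proposed a version with positive real weights. In characteristic $p$,
Monge \cite{Monge} showed that for $n=2$ three coprime positive exponents $a,b,c$ are enough
when $p$ does not divide $abc(a-b)(a-c)(b-c)$. He also found counterexamples among the triples
$1,\,p^s+1,\,p^r+1$, and computed their degrees. His hypothesis is never satisfied for $p=2$ or
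$p=3$.

The proofs in \cite{DZ03,DZ09,Monge} rest on the irreducibility of a Schur polynomial, or on
the size of a related Galois group. Both can fail in characteristic $p$. The small Galois
groups were studied by Kadets \cite{Kadets}, using the classification of finite simple groups.
Katz and Tiep \cite{KT}, who also rely on the classification, determined the monodromy groups
of families of exponential sums and deduced the number of components of maximal dimension of
certain intersections of Fermat surfaces. This is very close to our problem for $n=2$, unit
weights and positive exponents, and the exceptional exponents below are familiar from their
work.

Here we solve the problem for more than $n$ exponents, in every characteristic, with arbitrary
weights and with exponents of either sign. Suppose that the elements of $A$ are prime to $p$
(which for $p=0$ only means non-zero) and that $\gcd A=1$. We call $A$ \emph{quadratic} if
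$p>0$ and there is an integer $e$ prime to $p$ such that
\begin{equation*}
 eA\ \subset\ \Pi\ =\ \{1\}\cup\{1+p^i : i\geq0\}.
\end{equation*}
Let $|A|>n$ and let $k$ be algebraically closed. Our main result, Theorem \ref{thm:main}, says
that if $A$ is not quadratic, then $\clN_A$ is the fixed field of the monomial substitutions
preserving the $N_a$. For unit weights this means $\clN_A=S$. If $A$ is quadratic, then
$\clN_A$ is the fixed field of a finite group of linear substitutions of the $x_i^{1/e}$. For
unit weights this is a finite unitary or orthogonal group, or the stabilizer of a vector in one
of them, and in the last section we compute $[S:\clN_A]$. Exponents divisible by $p$ are
treated in Section \ref{sec:p}. We do not consider the case of exactly $n$ exponents, which is
a problem of a different nature going back to Kakeya.

As in \cite{DZ03,Monge}, we start by differentiating the equations $N_a(x)=N_a(y)$. We then
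show that the tangent space to a family of solutions is maximal isotropic for a Hermitian or a
quadratic form. In the Hermitian case, which always occurs for $p=2$, this forces the tangent
space to be constant after a scaling of the coordinates. The quadratic case takes more work,
especially for $p=3$.

\section{Preliminary results}

The degree $[F:\clN_A]$ does not change when $k$ is extended, by linear disjointness (see
\cite[Section 2]{Monge}). So we assume from now on that $k$ is algebraically closed. Since
$[F:k(x_1^d,\dots,x_n^d)]=d^n$, we have
\begin{equation}\label{eq:gcd}
 [F:\clN_{dA}]\ =\ d^n\,[F:\clN_A]\qquad\text{for }d\geq1,
\end{equation}
so nothing is lost by assuming $\gcd A=1$.

We will often use the following remark. If $B\subset\bbZ$ is finite and $t$ is transcendental
over a field $k'$, then the vector $(t^b)_{b\in B}$ lies in no proper subspace defined over
$k'$. In particular, generalized Vandermonde determinants in algebraically independent elements
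do not vanish. By the Jacobian criterion, $F$ is therefore finite and separable over the field
generated by any $n$ of the $N_a$ with $a$ prime to $p$.

\subsection{Relations}
Let $A$ be a finite set of integers prime to $p$. A \emph{relation} of \emph{length} $\ell$ and
\emph{dimension} $r$ consists of weights $c_1,\dots,c_\ell\in k^*$ and of a vector
$z=(z_1,\dots,z_\ell)$ of non-zero elements of an extension of $k$, such that
$\trdeg k(z)/k=r$ and
\begin{equation}\label{eq:rel}
 \sum_{i=1}^{\ell}c_iz_i^a\ =\ 0\qquad\text{for all }a\in A.
\end{equation}

Let $K$ be a separable closure of $k(z)$, and let $R$ be the ring of rational numbers with
denominator prime to $p$. We fix compatible powers $z_i^m\in K$ for $m\in R$. Products,
quotients and powers of vectors are taken coordinatewise, and $\one=(1,\dots,1)$. A vector is
\emph{scalar} if it is a multiple of $\one$. On $K^\ell$ we use the form
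$\pair{\xi}{\eta}=\sum c_i\xi_i\eta_i$, and we consider the subspaces
\begin{equation*}
 T\ =\ \{Dz/z : D\in\operatorname{Der}_k(K)\},\qquad
 U\ =\ \operatorname{span}_K\{z^a : a\in A\}.
\end{equation*}
Since $k$ is perfect, $\dim T=r$. Differentiating \eqref{eq:rel} shows that $T$ and $U$ are
orthogonal, so
\begin{equation}\label{eq:bound}
 \ell\ \geq\ r+\dim U\ \geq\ r+\min(r,|A|).
\end{equation}
This remains true if the sums in \eqref{eq:rel} are only assumed to lie in $k$.

A relation is \emph{extremal} if it has length $2n$ and dimension $n$, for some $n$ with
$1\leq n<|A|$. In this case $U=T^\perp$, and any $n$ of the $z^a$ form a basis of $U$. An
extremal relation is \emph{indecomposable} if $T$ is not the direct sum of two subspaces
supported on complementary non-empty sets of coordinates.

\begin{prop}\label{prop:ext}
Let $z$ be an extremal relation.
\begin{enumerate}
\item We have $\one\in T$, and every $z_i$ is transcendental over $k$.
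\item The coordinates can be partitioned into indecomposable extremal relations.
\item If $z$ is indecomposable and $\delta\in K^{2n}$ satisfies $\delta T\subset T$, then
$\delta$ is scalar.
\end{enumerate}
\end{prop}

\begin{proof}
(1) For a new indeterminate $t$, the relation $tz$ has dimension at most $n$ by
\eqref{eq:bound}. Hence the variety with generic point $z$ is a cone. So no $z_i$ is constant,
and the Euler derivation gives $Dz=z$.

(2) Suppose that $T$ splits along a partition $I\cup J$. Then the characteristic vectors of $I$
and $J$ lie in $T$, so they are orthogonal to every $z^a$. Thus both parts are relations. Their
dimensions satisfy $r_I+r_J\geq n$, while $|I|\geq2r_I$ and $|J|\geq2r_J$ by \eqref{eq:bound}.
So both are extremal, and we conclude by induction.

(3) The space $T$ splits along the eigenspaces of multiplication by $\delta$.
\end{proof}

\subsection{Linear relations}
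A subspace $W\subset K^{2n}$ is \emph{defined over} a subfield if the entries of its reduced
echelon basis lie in that subfield. For $p>0$ and $s$ a power of $p$, let $K^{(s)}$ be the
field of $s$-th powers in $K$, and let $W^{[s]}$ be the span of the vectors $\xi^s$ with
$\xi\in W$. The echelon basis of $W^{[s]}$ consists of the $s$-th powers of that of $W$.
Hence, for $s>1$, we have $W^{[s]}=W$ if and only if $W$ is defined over $\bbF_s$. Also, $W$ is
stable under all derivations if and only if it is defined over $K^{(p)}$. Finally
$\bigcap_sK^{(s)}=k$, because $K$ is separable algebraic over a finitely generated extension
of $k$.

An extremal relation is \emph{linear}, with exponent $\rho\in R^*$, if $z^\rho T$ is defined
over $k$. Since $z^\rho\in z^\rho T$, the vector $z^\rho$ is then a generic point of an
$n$-dimensional linear space defined over $k$.

\begin{prop}\label{prop:lin}
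If an indecomposable extremal relation with $n\geq2$ is linear with exponent $\rho$, then $p>0$
and $\rho^{-1}A\subset\Pi$. Moreover, for $p>0$ and $|A|\geq3$ there is at most one $e\in R^*$
such that $eA\subset\Pi$.
\end{prop}

\begin{proof}
Put $u=z^\rho$, and number the coordinates so that $u_1,\dots,u_n$ are algebraically
independent. The other coordinates are $k$-linear forms in these. By indecomposability one of
them, $u_j=\sum_{i\leq n}\alpha_iu_i$, has at least two non-zero coefficients.

The space $U/u=(uT)^\perp$ is defined over $k$, and it projects isomorphically onto the first
$n$ coordinates. It contains $u^{m-1}$ for each $m\in\rho^{-1}A$. Hence
$u_j^{m-1}=\sum_{i\leq n}\beta_iu_i^{m-1}$ with $\beta_i\in k$. If $m\neq1$, write $m-1=s\nu$,
where $\nu\in R^*$ and $s$ is a power of $p$ (or $s=1$ if $p=0$). Take $s$-th roots and apply
$\partial/\partial u_i$ for an index with $\alpha_i\neq0$. This gives
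\begin{equation*}
 \alpha_iu_j^{\nu-1}\ =\ \beta_i^{1/s}u_i^{\nu-1}.
\end{equation*}
As $u_j/u_i\notin k$, we get $\nu=1$, that is $m=1+s$. For $p=0$ this contradicts $|A|\geq3$.

For the last assertion, the two largest elements of $eA$ have the form $ea=1+p^i$ and
$ea'=1+p^j$ with $i<j$. Here $a,a'$ are the two elements of $A$ of largest absolute value, and
$i$ is the $p$-adic valuation of $a'-a$. This determines $e$.
\end{proof}

If $\gcd A=1$, such an $e$ is an integer, so it exists exactly when $A$ is quadratic.

\section{Case with some exponents divisible by \texorpdfstring{$p$}{p}}\label{sec:p}

In this section $p>0$ and the weights are $1$, so that $N_{pa}=N_a^p$. Let $A$ be any finite
set of non-zero integers, and let $A'$ be the set of their prime-to-$p$ parts. For $a\in A'$
let $h(a)$ be the least $h$ such that $p^ha\in A$. The following formula extends
\cite[Section 3]{Monge}.

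\begin{prop}\label{prop:p}
Suppose that $|A'|\geq n$, and let $a_1,\dots,a_n$ be distinct elements of $A'$ with the
smallest values of $h$. Then
\begin{equation*}
 [S:\clN_A]\ =\ p^{h(a_1)+\dots+h(a_n)}\,[S:\clN_{A'}].
\end{equation*}
\end{prop}

\begin{proof}
The extension $S/\clN_{A'}$ is separable and $\clN_{A'}/\clN_A$ is purely inseparable. So we
have to find the inseparable degree of $S/\clN_A$. Let $K_1$ be generated over $k$ by the
$N_{a_i}$, and $K_0$ by their respective $p^{h(a_i)}$-th powers. The $N_{a_i}$ are
algebraically independent and $S/K_1$ is separable, so $S/K_0$ has inseparable degree
$p^{h(a_1)+\dots+h(a_n)}$. A generator of $\clN_A$ that is not in $K_0$ has the form $N_a^s$,
where $s$ is a power of $p$ divisible by all the $p^{h(a_i)}$. It is separable over the field
of $s$-th powers of $K_1$, which lies in $K_0$. Hence $\clN_A/K_0$ is separable, and the
formula follows.
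\end{proof}

\section{The main result}

We return to arbitrary weights and arbitrary characteristic.

\begin{thm}\label{thm:main}
Let $A$ be a finite set of more than $n$ integers prime to $p$, with $\gcd A=1$.
\begin{enumerate}
\item If $A$ is not quadratic, then $F/\clN_A$ is a Galois extension. Its group consists of the
substitutions $x_i\mapsto\zeta_ix_{\pi(i)}$, with $\zeta_i\in k^*$ and $\pi$ a permutation,
such that $c_i\zeta_i^a=c_{\pi(i)}$ for all $i$ and all $a\in A$. In particular, for unit
weights $\clN_A=S$.
\item If $A$ is quadratic, with $eA\subset\Pi$, choose $u_i$ such that $u_i^e=x_i$. Then
$k(u_1,\dots,u_n)/\clN_A$ is a finite Galois extension. Its group consists of the $k$-linear
substitutions of the $u_i$ that fix $\sum_ic_iu_i^m$ for all $m\in eA$.
\end{enumerate}
\end{thm}

We will deduce the theorem from the following statement, whose proof takes up most of the
section.

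\begin{prop}\label{prop:main}
Consider an indecomposable extremal relation of length $2n\geq4$ that is not linear. Then
$p\neq2$, $|A|=n+1$, and all the $2n$ weights are equal.
\end{prop}

Let $a_0=\min A$, and let $Q$ be the largest power of $p$ dividing all differences of elements
of $A$ (with $Q=1$ if $p=0$). Note that $Q>1$ if $p=2$. Put
\begin{equation*}
 B=\{(a-a_0)/Q : a\in A\},\qquad v(t)=(t^b)_{b\in B},\qquad \dot v(t)=(b\,t^b)_{b\in B}.
\end{equation*}
We have $0\in B$, and the elements of $B$ are not all congruent modulo $p$. So $v(t)$ and
$\dot v(t)$ are independent for $t\neq0$. We call $A$ \emph{strange} if all the elements of $B$
but one are congruent modulo $p$. This cannot happen for $p=0$, since $|A|\geq3$. The next
proposition is the general position lemma for non-strange curves (see \cite{Rathmann}), in the
form that we need.

\begin{prop}\label{prop:gp}
Suppose that $A$ is not strange. Let $t_1,\dots,t_r$ be algebraically independent over $k$,
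with $1\leq r\leq|A|-2$.
\begin{enumerate}
\item If $r\geq2$, then $\dot v(t_1),\dot v(t_2),v(t_1),\dots,v(t_r)$ are linearly independent.
\item If $t_0\neq0$ and $v(t_0)$ lies in the span of $v(t_1),\dots,v(t_r)$, then
$t_0=\zeta t_i$ for some $i\geq1$ and some $\zeta\in k$ with $\zeta^b=1$ for all $b\in B$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) It is enough to treat $r=2$, since each further $v(t_i)$ raises the rank. A dependence
reads $f_1(b)t^b+f_2(b)=0$ for all $b\in B$, where $t=t_1/t_2$ and $f_1,f_2$ are polynomials of
degree at most $1$.

If two elements of $B$ are congruent, then $f_1$ and $f_2$ both vanish at their residue $b_0$,
so $f_i=\alpha_i(X-b_0)$. At least two elements $b\in B$ have a residue different from $b_0$.
They satisfy $\alpha_1t^b+\alpha_2=0$, so $f_1=f_2=0$. If no two elements are congruent, take
$b_1<b_2<b_3<b_4$ in $B$. The determinant of the corresponding four equations is a polynomial
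in $t$ with leading coefficient $\pm(b_2-b_1)(b_4-b_3)\neq0$, and again $f_1=f_2=0$.

(2) After discarding some of the $t_i$ we have $\sum_{i=0}^r\mu_iv(t_i)=0$, with all the
$\mu_i\in k(t_0,\dots,t_r)$ non-zero. If $r=1$ the assertion is clear. Suppose $r\geq2$, and
let $W$ be the span of the $v(t_i)$. Each derivation $D$ gives
\begin{equation*}
 \sum_{i=0}^r\mu_i\frac{Dt_i}{t_i}\,\dot v(t_i)\ \in\ W.
\end{equation*}
We obtain $r$ independent linear relations among the $r+1$ vectors $\dot v(t_i)$ modulo $W$.
So $\dot v(t_1)$ and $\dot v(t_2)$ are dependent modulo $W$, contrary to (1).
\end{proof}

\subsection{The polynomial vanishing at the \texorpdfstring{$z_i$}{zi}}\label{sub:g}
Fix an indecomposable extremal relation with $n\geq2$. Until Section \ref{sub:concl} we assume
$|A|=n+1$.

Let $V$ be the span of the vectors $z^b$ for $b\in B$. Then $U=z^{a_0}V^{[Q]}$, so $\dim V=n$.
(For $Q=1$ the bracket is to be ignored.) Hence there is a polynomial
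\begin{equation*}
 g(X)\ =\ \sum_{b\in B}\beta_bX^b,
\end{equation*}
unique up to a factor, that vanishes at all the $z_i$. No $\beta_b$ is zero, because any $n$ of
the $z^b$ are independent.

The point $(\beta_b)\in\mathbb{P}^n$ has transcendence degree $n$, since the $z_i$ are
algebraic over it. On the other hand we have the following obvious bound.
\begin{itemize}
\item[$(*)$] If a point of $\mathbb{P}^n$ satisfies $j$ independent linear equations over a
field of transcendence degree $d$, then its transcendence degree is at most $d+n-j$.
\end{itemize}
A multiple root of $g$ would give $j=2$ and $d\leq1$. So all the roots are simple, and
\begin{equation*}
 \lambda_i\ =\ z_ig'(z_i)\ \neq\ 0.
\end{equation*}
Differentiating $g(z_i)=0$ gives $\lambda\,Dz/z=-\sum_b(D\beta_b)z^b\in V$. Comparing
dimensions, we find
\begin{equation}\label{eq:key}
 V\ =\ \lambda T,\qquad T^\perp\ =\ U\ =\ z^{a_0}\lambda^Q\,T^{[Q]}.
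\end{equation}
If $A$ is strange, let $b_*$ be the element of $B$ not congruent to the others, and put
$a_*=a_0+Qb_*\in A$. Subtracting a multiple of $g$ from $Xg'$ we see that
\begin{equation}\label{eq:strange}
 \lambda/z^{b_*}\text{ is scalar if $A$ is strange.}
\end{equation}

We also note that \emph{no two of the $z_i$ have constant ratio}. Indeed, if $z_1/z_2\in k$
then $\xi_1=\xi_2$ for all $\xi\in T$. So $T^\perp$ contains a non-zero vector supported on
$\{1,2\}$. By \eqref{eq:key} so does $T^{[Q]}$, and hence so does $T$. Thus
$(1,1,0,\dots,0)\in T$, and $T$ splits along $\{1,2\}$ and its complement, a contradiction.

When $A$ is not strange, we will get the information we need by letting two roots collide.

\begin{prop}\label{prop:coll}
Suppose that $A$ is not strange. Then any $n$ of the $z_i$ are algebraically independent.

Extend to $K$ the valuation of $k(z_1,\dots,z_n)$ given by the order of vanishing along
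$z_1=z_2$, and denote reduction by a bar. Scale $g$ so that it is integral and $\bar g\neq0$.
Then all the roots of $g$ are units, and the set
\begin{equation*}
 J\ =\ \{i : \bar z_i\text{ is a multiple root of }\bar g\}\ =\ \{i : \bar\lambda_i=0\}
\end{equation*}
contains $1$ and $2$ and has at most $\min(n,3)$ elements.
\end{prop}

\begin{proof}
Suppose that $z_1,\dots,z_r$ are algebraically independent, with $1\leq r<n$. By Proposition
\ref{prop:gp}(2) the vectors $v(z_1),\dots,v(z_{r+1})$ are linearly independent. So $(*)$
shows that $z_1,\dots,z_{r+1}$ are algebraically independent. The numbering is arbitrary, so
the first assertion follows by induction.

The element $\tau=\bar z_1=\bar z_2$ is a multiple root of $\bar g$, and
$\tau,\bar z_3,\dots,\bar z_n$ are algebraically independent. The vector $(\bar\beta_b)$ is
annihilated by the $n$ vectors $v(\tau),\dot v(\tau),v(\bar z_3),\dots,v(\bar z_n)$. These
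remain independent when any one coordinate is deleted, because the remaining exponents are not
all congruent. Hence no $\bar\beta_b$ vanishes, and the roots of $g$ are units.

Let $n=2$. The three elements of $B$ are distinct modulo $p$. If $\tau'$ is a multiple root of
$\bar g$, then $(\bar\beta_b\tau'^{\,b})_b$ spans the line $\sum\xi_b=\sum b\,\xi_b=0$, and so
it does not satisfy $\sum b^2\xi_b=0$. Therefore $\tau'$ has multiplicity exactly two, and
$\tau'=\zeta\tau$ with $\zeta^b=1$ for all $b\in B$. The only roots of $g$ that reduce to
$\tau'$ are then $\zeta z_1$ and $\zeta z_2$. Since no two of the $z_i$ have constant ratio,
$J=\{1,2\}$.

Let $n\geq3$. The point $(\bar\beta_b)$ has transcendence degree at least $n-1$. By Proposition
\ref{prop:gp}(1) and $(*)$, a multiple root of $\bar g$ transcendental over $k(\tau)$ would
bound this degree by $n-2$. So all the multiple roots lie in the algebraic closure $k'$ of
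$k(\tau)$. The complement $I$ of $J$ therefore contains $3,\dots,n$, and
\begin{equation*}
 \sum_{i\in I}c_i\bar z_i^{\,a}\ \in\ k'\qquad\text{for all }a\in A.
\end{equation*}
By \eqref{eq:bound}, applied over $k'$, we have $|I|\geq n-2+d$, where $d\geq1$ is the rank of
the vectors $v(\bar z_i)$ for $i\in I$. In particular $I$ contains an index $j>n$.

If $v(\bar z_j)$ were in the span of $v(\bar z_3),\dots,v(\bar z_n)$, then Proposition
\ref{prop:gp}(2) would give $\bar z_j=\zeta\bar z_i$ with $3\leq i\leq n$. The roots $z_j$ and
$\zeta z_i$ of $g$ would reduce to the same simple root, so they would be equal, which is
impossible. Hence $d\geq n-1$ and $|I|\geq2n-3$.
\end{proof}

\subsection{Case 1 (with \texorpdfstring{$Q>1$}{Q>1})}
We show that the relation is linear. Choose $\mu\in K^{2n}$ with
$\mu^{Q+1}=c\,z^{a_0}\lambda^Q$, and put $L=\mu T$. By \eqref{eq:key},
\begin{equation*}
 \sum_i\xi_i\eta_i^Q\ =\ 0\qquad\text{for all }\xi,\eta\in L.
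\end{equation*}
So $L^{[Q]}$ is the orthogonal complement of $L$ for the standard dot product. Raising to the
$Q$-th power, $L^{[Q^2]}$ is the orthogonal complement of $L^{[Q]}$, which is $L$. Therefore
$L$ is defined over $\bbF_{Q^2}$.

If $A$ is strange, put $\rho=a_*/(Q+1)$. By \eqref{eq:strange}, $\mu$ is the product of
$z^\rho$, a scalar, and a vector with entries in $k^*$. So $z^\rho T$ is defined over $k$, as
required.

Suppose that $A$ is not strange. We have $L=(\mu/\lambda)V$, so by Proposition \ref{prop:coll}
all the Pl\"ucker coordinates of $L$ are non-zero. Hence a non-zero solution of the equations
of $L$, over any extension of $k$, has more than $n$ non-zero coordinates. Since $\one\in V$,
the space $L$ contains $\mu/\lambda$, and
\begin{equation*}
 (\mu/\lambda)^{Q+1}\ =\ c\,z^{a_0}/\lambda.
\end{equation*}
So the coordinates of $\mu/\lambda$ of least valuation have their indices in $J$. Scaling and
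reducing this vector, we get a non-zero solution with at most $|J|\leq n$ non-zero coordinates,
a contradiction.

\subsection{Case 2 (with \texorpdfstring{$Q=1$ and $A$}{Q=1 and A} not strange)}
Here $p\neq2$, and we show that the weights are all equal. As the numbering is arbitrary, it
suffices to prove $c_1=c_2$.

Let $K_1=k(z_1,\dots,z_n)$, and let $K_0$ be the subfield fixed by the exchange of $z_1$ and
$z_2$. We can take $g\in K_0[X]$. Its splitting field over $K_0$ is Galois and contains $K_1$.
The valuation of Proposition \ref{prop:coll} is ramified in $K_1/K_0$, so its inertia group in
the splitting field contains an element $\sigma$ exchanging $z_1$ and $z_2$. This element
preserves reductions, so it fixes $z_i$ for $i\notin J$. Subtracting from \eqref{eq:rel} its
image under $\sigma$, we get
\begin{equation*}
 (c_1-c_2)(z_1^a-z_2^a)+\sum_{j\in J\setminus\{1,2\}}c_j\big(z_j^a-(\sigma z_j)^a\big)\ =\ 0
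 \qquad\text{for all }a\in A.
\end{equation*}
Suppose $c_1\neq c_2$. If $|J|=2$, this is a relation of length $2$ and dimension $2$. If
$|J|=3$, then $n\geq3$ and it is a relation of length $4$ and dimension at least $3$. Both
contradict \eqref{eq:bound}.

\subsection{Case 3 (with \texorpdfstring{$Q=1$ and $A$}{Q=1 and A} strange)}
Here $p$ is an odd prime. We assume that the relation is not linear, and we show that $p=3$ and
that the weights are all equal. Normalize $c_1=1$, and put
\begin{equation*}
 u\ =\ z^{a_*/2},\qquad L\ =\ uT\ =\ \{Du : D\in\operatorname{Der}_k(K)\}.
\end{equation*}
By \eqref{eq:key} and \eqref{eq:strange} we have $U=u^2T$, so $L^\perp=U/u=L$. The space $L$
contains $u$. It also has a basis of vectors $u^m$ with $m\neq1$, namely the $z^a/u$ for
$a\neq a_*$.

Let $D_1,\dots,D_n$ be a basis of commuting derivations. The expression
$\pair{D_iD_ju}{D_lu}$ is symmetric in $i,j$. It is antisymmetric in $j,l$, because
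$\pair{D_ju}{D_lu}=0$. As $p\neq2$, it vanishes. So $L$ is stable under derivations, and it is
defined over $K^{(p)}$. Since it is not defined over $k$, there is a largest power $q\geq p$ of
$p$ such that $L$ is defined over $K^{(q)}$.

\smallskip
\emph{Step 1. If $\kappa u^m\in L$, with $\kappa\in(k^*)^{2n}$ and $m\in R\setminus qR$, then
$m=1$ and $\kappa$ is scalar.}

Write $m=s\nu$, with $\nu\in R^*$ and $s<q$ a power of $p$. We have $L=W^{[s]}$ for a space $W$
defined over $K^{(p)}$. This space contains $\kappa^{1/s}u^\nu$ and its derivatives, so
$W=\kappa^{1/s}u^\nu T$. Therefore
\begin{equation*}
 T\ =\ \kappa u^{m-1}T^{[s]}.
\end{equation*}
If $s>1$, put $\rho=(m-1)/(s-1)\in R^*$ and choose $\kappa'$ with $\kappa'^{\,s-1}=\kappa$.
Then $(\kappa'u^\rho T)^{[s]}=\kappa'u^\rho T$, and the relation is linear, contrary to our
assumption. So $s=1$, and $\kappa u^{m-1}$ is scalar by Proposition \ref{prop:ext}(3). Since
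$u_1/u_2\notin k$, the claim follows.

\smallskip
Put $M=\{m\in R : u^{qm}\in L\}$. By Step 1 we have $L=L_1^{[q]}$, where $L_1$ is the span of
the $u^m$ for $m\in M$. In particular $|M|\geq n$. The space $L_1$ is its own orthogonal
complement for the weights $c_i^{1/q}$, so
\begin{equation}\label{eq:MM}
 \sum_ic_i^{1/q}u_i^{m+m'}\ =\ 0\qquad\text{for all }m,m'\in M.
\end{equation}

\smallskip
\emph{Step 2. Let $m,m'\in M$ and $m+m'=s\nu$, with $\nu\in R^*$ and $s$ a power of $p$. Then
either $\nu\equiv1\pmod q$, or $\nu=2$ and all the $c_i$ lie in $\bbF_{qs}$.}

Take the $s$-th root of \eqref{eq:MM} and differentiate. This shows that
$(c^{1/(qs)}/c)\,u^{\nu-1}$ lies in $L^\perp=L$, and Step 1 applies.

\smallskip
\emph{Step 3. We have $p=3$, all the $c_i$ lie in $\bbF_q$, and
$\{1,h\}\subset M\subset\{1,h,2-h\}$ for some $h\equiv2\pmod3$ such that $(2h-1)/q\in M$.}

By the maximality of $q$, the space $L_1$ is not stable under derivations. So there are
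$m,m'\in M$ and a derivation $D$ such that
\begin{equation*}
 m\sum_ic_i^{1/q}u_i^{m+m'-1}Du_i\ \neq\ 0.
\end{equation*}
Comparing with the derivative of \eqref{eq:MM}, we get $m'\equiv-m\not\equiv0\pmod p$. By Step
2, each of $2m$ and $2m'$ is equal to $2$ or congruent to $1$ modulo $q$. Their sum is
divisible by $p$, so $p=3$ and exactly one of them equals $2$. Hence $M$ contains $1$ and an
element $h\equiv2\pmod3$, and $c_i\in\bbF_q$ for all $i$.

Now the derivative of \eqref{eq:MM} gives $u^{m+m'-1}\in L$ whenever $m,m'\in M$ and
$m+m'\in R^*$. By Step 1 we obtain the rules
\begin{equation}\label{eq:rules}
\begin{aligned}
 m+m'\equiv2\pmod3\quad&\Longrightarrow\quad m+m'=2,\\
 m+m'\equiv1\pmod3\quad&\Longrightarrow\quad (m+m'-1)/q\in M.
\end{aligned}
\end{equation}
By the first rule, $1$ is the only element of $M$ congruent to $1$. Also, an element congruent
to $0$ must equal $2-h'$ for every $h'\in M$ congruent to $2$.

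Suppose that $M$ has two elements $h'\neq h''$ congruent to $2$, and choose them so that
$h'-h''$ has minimal $3$-adic valuation. Then no element of $M$ is congruent to $0$. So at
least two of the three elements
\begin{equation*}
 (2h'-1)/q,\qquad(h'+h''-1)/q,\qquad(2h''-1)/q
\end{equation*}
of $M$ are congruent to $2$. This contradicts minimality, and Step 3 follows.

\smallskip
\emph{Step 4. We have $q=3$.}

Suppose $q\geq9$. From $2h\equiv1\pmod9$ we get $1+h=3\nu$ with $\nu\equiv2\pmod3$. By Step 2,
$h=5$ and $c_i\in\bbF_{3q}\cap\bbF_q=\bbF_3$. As $q$ divides $2h-1$, we have $q=9$. Moreover
$-3\notin M$, by the second rule applied to $1$ and $-3$. So $M=\{1,5\}$ and $n=2$.

Thus $L_1$ and $L=L_1^{[9]}$ are two lines on the smooth quadric surface $\sum c_i\xi_i^2=0$.
This quadric is defined over $\bbF_3$, so each of its rulings is defined over $\bbF_9$, and the
two lines belong to the same ruling. They both contain $u$, so they coincide. Then $L$ is
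defined over $\bbF_9$, a contradiction.

\smallskip
\emph{Step 5. The weights are all equal.}

We now have $c_i=\pm1$. The condition $(2h-1)/3\in\{1,h,2-h\}$ gives $h\in\{2,-1,7/5\}$. If
$h=7/5$, then $3/5\in M$, and the second rule applied to $1$ and $3/5$ gives $1/5\in M$,
contrary to Step 3.

Put $t=u$ if $h=2$, and $t=u^2$ if $h=-1$. The $t_i$ are distinct and non-zero. By
\eqref{eq:MM} and $\pair{u}{u^{3m}}=0$, the sum $\sum c_iu_i^j$ vanishes for $j\in M+M$ and for
$j\in1+3M$. So $P_j=\sum c_it_i^j$ vanishes for $j=1,2,3,4$ if $h=2$ (note that $P_3=P_1^3$),
and for $j=-1,0,1,2$ if $h=-1$. A Vandermonde determinant now excludes $n=2$. Hence $n=3$ and
$M=\{1,h,2-h\}$, which gives
\begin{equation*}
 P_j=0\quad\text{for}\quad
 \begin{cases}
  j=0,1,2,4,7&\text{if }h=2,\\
  j=0,1,2,-1,5&\text{if }h=-1.
 \end{cases}
\end{equation*}

Suppose that the six weights are not all equal. Since $P_0=0$, three of them are $1$ and three
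are $-1$. The two corresponding triples of $t_i$ have the same elementary symmetric functions
$e_1,e_2$, because $P_1=P_2=0$. So they have different values of $e_3$. Write $p_j$ for the
power sums of a triple. If $h=2$, then $p_4=e_1^4-4e_1^2e_2+2e_2^2+4e_1e_3$ forces $e_1=0$, and
then $p_7=7e_2^2e_3$ forces $e_2=0$. If $h=-1$, then $p_{-1}=e_2/e_3$ forces $e_2=0$, and then
$p_5=e_1^5+5e_1^2e_3$ forces $e_1=0$. In both cases each triple consists of the roots of
$X^3-e_3$, which coincide in characteristic $3$. This contradiction completes Case 3.

\subsection{Conclusion}\label{sub:concl}
The three cases prove Proposition \ref{prop:main} for $|A|=n+1$.

Let $|A|\geq n+2$. The space $T$ does not depend on $A$, so the relation is extremal and
indecomposable for every subset of $A$ with $n+1$ elements. By Section \ref{sub:g}, no two of
the $z_i$ have constant ratio. But the vectors $v(z_i)$ have rank $\dim U=n$, so Proposition
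\ref{prop:gp}(2) with $r=n$ shows that $A$ is strange. Then $A$ contains $n+1$ elements that
are congruent modulo $p$, and by Case 1 the relation is linear. This proves Proposition
\ref{prop:main}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $A$ is not quadratic, put $e=1$ and $u_i=x_i$. In both cases $N_a=\sum c_iu_i^{ea}$, and
$k(u)/\clN_A$ is finite and separable. Let $w=(w_1,\dots,w_n)$ be the image of $u$ under an
$\clN_A$-embedding of $k(u)$ into its algebraic closure. Then $(u,w)$ is an extremal relation
for the set $eA$, with weights $c_1,\dots,c_n,-c_1,\dots,-c_n$.

Split it into indecomposable extremal relations. A part of length $2n'$ has dimension $n'$, so
it contains at most $n'$ of the $u_i$ and at most $n'$ of the $w_j$, hence exactly $n'$ of
each. If $n'=1$, then $w_j/u_i$ is constant.

If $n'\geq2$, the part is linear. Otherwise Proposition \ref{prop:main} would give
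$n'=|A|-1\geq n$, so the part would be the whole relation, and we would have $c_1=-c_1$ with
$p\neq2$. By Proposition \ref{prop:lin}, $A$ is then quadratic and the exponent of the part is
$\rho=1$. So its $w_j$ are $k$-linear forms in its $u_i$.

Thus $w$ is obtained from $u$ by a linear substitution, which is monomial if $A$ is not
quadratic. Hence the extension is Galois, with the stated group. For unit weights in (1), the
conditions $\zeta_i^a=1$ and $\gcd A=1$ give $\zeta_i=1$.
\end{proof}

We add some comments on the statements. Among any three elements of $\Pi$, two are congruent
modulo $p$. So the triples in Monge's theorem are not quadratic, and that theorem is a special
case of (1). If $k=\mathbb{C}$ and the weights are positive real numbers, then each $\zeta_i$
in (1) is a root of unity with $\zeta_i^a>0$ for all $a\in A$, so $\zeta_i=1$. The generic
fibre of $(N_a)_{a\in A}$ is therefore one orbit of the permutations that preserve the weights,
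as conjectured in \cite{MSW}.

The non-linear relations allowed by Proposition \ref{prop:main} do exist. In characteristic
zero, the four roots of a generic polynomial $X^4+\alpha X+\beta$ give one for $A=\{1,2,5\}$.

\section{The exceptional families}

In this section the weights are $1$, and $A$ is quadratic with $|A|>n$. Put
\begin{equation*}
 E=eA,\qquad I=\{i : 1+p^i\in E\},\qquad \delta=\gcd I,\qquad q=p^\delta.
\end{equation*}
We call $A$ \emph{unitary} if $i/\delta$ is odd for all $i\in I$, and \emph{orthogonal}
otherwise. Write $\gamma^{[s]}$ for the matrix obtained by raising the entries of $\gamma$ to
the $s$-th power, and let
\begin{align*}
 \mathrm{U}_n(q)&=\{\gamma\in\mathrm{GL}_n(\bbF_{q^2}) : {}^t\gamma\,\gamma^{[q]}=1\},\\
 \mathrm{O}_n(q)&=\{\gamma\in\mathrm{GL}_n(\bbF_q) : {}^t\gamma\,\gamma=1\}.
\end{align*}
We use the second definition also for even $q$. In that case $\mathrm{O}_n(q)$ preserves
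$\sum u_j^2=(\sum u_j)^2$, so it fixes $\one$.

\begin{prop}\label{prop:deg}
Let $G$ be $\mathrm{U}_n(q)$ if $A$ is unitary and $\mathrm{O}_n(q)$ if $A$ is orthogonal. Let
$\Gamma=G$ if $1\notin E$, and let $\Gamma$ be the stabilizer of $\one$ in $G$ if $1\in E$.
Then
\begin{equation*}
 [S:\clN_A]\ =\ \frac{|\Gamma|}{|e|^n\,n!}.
\end{equation*}
This degree is $1$ exactly in the following cases:
\begin{enumerate}
\item $A$ is unitary, $n=2$ and $q=2$;
\item $A$ is orthogonal, $n\leq3$ and $q\leq3$;
\item $A$ is orthogonal, $n=2$ and $q=5$;
\item $A$ is orthogonal, $n=2$, $q$ is odd and $1\in E$.
\end{enumerate}
\end{prop}

\begin{proof}
A matrix $\gamma$ preserves $\sum_ju_j^{1+p^i}$ if and only if
$\gamma^{[p^i]}={}^t\gamma^{-1}$. (For $p=2$ we have $0\notin I$.) These conditions imply
$\gamma^{[p^{2i}]}=\gamma$ for all $i\in I$, so $\gamma$ has entries in $\bbF_{q^2}$. They then
read $\gamma^{[q]}={}^t\gamma^{-1}$ when $i/\delta$ is odd, which happens for at least one $i$,
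and $\gamma={}^t\gamma^{-1}$ when $i/\delta$ is even. So they define $G$. An element of $G$
preserves $\sum u_j$ if and only if it fixes $\one$. By Theorem \ref{thm:main} we have
$[k(u):\clN_A]=|\Gamma|$, and the formula follows from $[k(u):S]=|e|^nn!$.

The number $|e|=\gcd E$ is the number of scalar matrices in $\Gamma$, and the monomial matrices
in $\Gamma$ form a subgroup of order $|e|^nn!$. Witt's theorem and the orders of the classical
groups give the following values for its index. Here $\lfloor x\rceil$ is the integer nearest
to $x$. For even $q$ we use $|\mathrm{O}_2(q)|=q$ and $\mathrm{O}_3(q)\cong\mathrm{SL}_2(q)$.
\begin{equation*}
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|c|c|c}
 &|e|&n=2&n=3\\ \hline
 \text{unitary, }1\notin E&q+1&q(q-1)/2&q^3(q-1)(q^2-q+1)/6\\
 \text{unitary, }1\in E,\ p\neq3&1&\lceil q/2\rceil&q(q+1)(q^2-1)/6\\
 \text{unitary, }1\in E,\ p=3&1&(q+1)/2&q^3(q+1)/6\\
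 \text{orthogonal, }1\notin E,\ p\neq2&2&\lfloor q/4\rceil&q(q^2-1)/24\\
 \text{orthogonal, }1\in E,\ p\neq2&1&1&\lfloor q/3\rceil\\
 \text{orthogonal, }p=2&1&q/2&q(q^2-1)/6
\end{array}
\end{equation*}
This gives the list for $n\leq3$.

For $n\geq4$ we have to find a matrix in $\Gamma$ that is not monomial. It is enough to find
one of smaller size satisfying the same conditions, and to complete it with an identity block.
The table provides one of size $3$, unless $A$ is orthogonal and $q\leq3$. In that case we take
the matrix of size $4$ with $-2$ on the diagonal and $-1$ elsewhere. In characteristic $2$ or
$3$ it is orthogonal and fixes $\one$.
\end{proof}

The triples $1,\,p^s+1,\,p^r+1$ of \cite{Monge} are the case $n=2$ and $1\in E$, and the table
agrees with the degrees found there. Other families have $e\neq1$. For instance, if $p=2$ and
$n=2$, the set $A=\{1,13,205\}$ has $5A=\{1+4,\,1+4^3,\,1+4^5\}$, so $[S:\clN_A]=6$.

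Finally, let $p>0$ and let $A$ be any finite set of non-zero integers whose set $A'$ of
prime-to-$p$ parts has more than $n$ elements. Then \eqref{eq:gcd}, Proposition \ref{prop:p},
Theorem \ref{thm:main} and Proposition \ref{prop:deg} determine $[S:\clN_A]$ over every field
of characteristic $p$. In particular, \emph{$\clN_A=S$ if and only if $\gcd A=1$, at least $n$
elements of $A$ are prime to $p$, and $A'$ either is not quadratic or falls under one of the
four cases of Proposition \ref{prop:deg}.}

\end{document}
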